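\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.775]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\bg}{\mathbf g}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\co}{\operatorname{co}}
\newcommand{\argmin}{\operatorname*{arg\,min}}
\newcommand{\argmax}{\operatorname*{arg\,max}}

\title[Screw dislocations on glide directions]{Screw dislocations on glide
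directions: convergence of minimising movements by a single comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonaschi, van Meurs and Morandotti proved that a minimising-movement scheme, in
which each screw dislocation follows one glide direction per time step,
converges to the evolution of Cermelli and Gurtin. The dissipation of this
scheme is not the square of a metric. This paper gives a short proof of their
theorem. The minimiser of each time step is compared with one explicit glide
step. The result is a discrete energy-dissipation inequality, which supplies
both the compactness and the inequality satisfied by the limit. No variational
interpolant is needed, and neither is any knowledge of the glide directions that
the scheme selects. The argument gives uniform convergence, holds in every
dimension, and extends to all $C^1$ energies that are bounded from below.
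\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a time-discrete approximation of the model of Cermelli and
Gurtin \cite{CG99} for screw dislocations in a crystal. In that model a
dislocation selects, among finitely many \emph{glide directions}, the one best
aligned with the force acting on it. Where two directions compete, the
trajectory may follow a curve tangent to neither, a behaviour known as
\emph{fine cross-slip}. Bonaschi, van Meurs and Morandotti \cite{BvMM17} showed
that the model, fine cross-slip included, is the limit of a minimising-movement
scheme (MMS) in which only steps along glide directions are allowed.

The cost of a step in their scheme violates the triangle inequality, so the
metric theory of \cite{AGS08} does not cover it. The core of their proof is a
study of the directions chosen by the minimisers. We ask:
\begin{quote}
\centering
\emph{Can one pass to the limit without knowing in which directions the scheme
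moves?}
\end{quote}
We show that one can. It is enough to know that the minimiser does at least as
well as one explicit competitor.

\subsection{The model in \cite{CG99}}

The positions of $n$ parallel screw dislocations are described by a point
$\bZ=(\bz_1,\dots,\bz_n)\in(\R^2)^n$. The glide directions form a finite set
$\cG$ of Euclidean unit vectors, with $\cG=-\cG$ and
$\operatorname{span}\cG=\R^2$. For an energy $E$, the law of motion, in the form
given in \cite{BFLM15}, is the differential inclusion
\begin{equation}\label{eq:incl}
  \dot\bz_i\in\co P_\cG\big(-\nabla_{\bz_i}E(\bZ)\big),\quad i=1,\dots,n,
  \qquad
  P_\cG\xi:=\Big\{(\bg\cdot\xi)\,\bg\ \Big|\
     \bg\in\argmax_{\tilde\bg\in\cG}\tilde\bg\cdot\xi\Big\},
\end{equation}
where $\co$ denotes the convex hull. The physical energy is singular when
dislocations meet each other or the boundary. As in \cite{BvMM17}, we work with
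a general $C^1$ energy, which may be thought of as a regularisation of it.

\subsection{The proof in \cite{BvMM17} and related work}

The theorem we reprove is \cite[Theorem~3.1]{BvMM17}; our numbering and
description refer to the arXiv version of that paper. Its proof adapts
\cite[Chapter~3]{AGS08}. It introduces De Giorgi's variational interpolant and
uses the associated energy identity \cite[Theorem~3.1.4]{AGS08}. The slope
estimate \cite[Lemma~3.1.3]{AGS08} fails for this dissipation, and is replaced
by a bound on a directional slope. The directional slope is then shown to
converge to the full slope by locating the directions of the interpolant,
treating separately the cases of one and of two optimal directions. We know of
no other proof. Variational interpolants for more general dissipation potentials
are studied in \cite{MR24}.

The inclusion \eqref{eq:incl} is also derived, from a lattice model, in
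\cite{ADGP16,ADGP17}. There the dissipation is the square of a crystalline norm,
so that steps in all directions are admissible.

\subsection{Result and comments}

Theorem~\ref{thm:main} is \cite[Theorem~3.1]{BvMM17} under the same hypotheses,
with uniform instead of pointwise convergence. Its proof consists of one
inequality for a single time step (Lemma~\ref{lem:step}), which is summed and
passed to the limit. The only outside tools are textbook facts on weak
convergence in $H^1(0,T)$. The ingredients have the following precedents.
\begin{itemize}
\item Our competitor is a steepest-descent step with respect to a norm
\cite[Section~9.4]{BV04}. Estimating the decrease of the energy along such a
step is standard in optimisation; see \cite{LRK18} for norms generated by a set
of directions. The same direction is used infinitesimally in \cite{BvMM17}, to
compute the slope of $E$.
\item The passage to the limit is the usual lower semicontinuity argument for
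energy-dissipation inequalities \cite{AGS08}. That a discrete inequality with a
small residual certifies convergence, whichever method produced the discrete
trajectory, is pointed out in \cite{JST19}.
\end{itemize}
Our contribution is to observe that the first ingredient, used as a competitor
in the constrained scheme, yields the inequality required by the second. This
removes the variational interpolant, the directional slope and the case
distinction, as well as the separate estimate on the size of a step.

Section~\ref{sec:prelim} sets up the scheme and the energy-dissipation
inequality (EDI), and proves the estimate for one step. Section~\ref{sec:main}
contains the theorem and its proof. Section~\ref{sec:gen} treats more general
energies and higher dimensions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm. The \emph{crystalline norm}
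$\|\cdot\|$ on $\R^2$ is the norm with unit ball $\co\cG$. Since each boundary
point of this polygon lies on a segment between two glide directions, $\|\bx\|$
is the least value of $\alpha+\beta$ such that $\bx=\alpha\bg+\beta\tilde\bg$
with $\alpha,\beta\ge0$ and $\bg,\tilde\bg\in\cG$; this is the definition in
\cite{BvMM17}. The dual norm is $\|\xi\|_*=\max_{\bg\in\cG}\bg\cdot\xi$. On
$(\R^2)^n$ we set
\[
  \|\bX\|^2:=\sum_{i=1}^n\|\bx_i\|^2,\qquad
  \|\bxi\|_*^2:=\sum_{i=1}^n\|\xi_i\|_*^2,\qquad
  \hat D(\bX,\bY):=\|\bX-\bY\|.
\]
The cost of a constrained move is $D\ge0$, where
\[
  D^2(\bX,\bY):=
  \begin{cases}
    \sum_{i=1}^n|\bx_i-\by_i|^2 &\text{if }\bx_i-\by_i\in\R\cG\text{ for all }i,\\
    \infty&\text{otherwise.}
  \end{cases}
\]

\subsection{Glide directions}

The Cauchy--Schwarz inequality and the fact that $\|\bg\|\le1=|\bg|$ for
$\bg\in\cG$ give, respectively,
\begin{equation}\label{eq:basic}
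  \bxi\cdot\bV\le\|\bxi\|_*\|\bV\|,\qquad \|\bX-\bY\|\le D(\bX,\bY).
\end{equation}
Given $\bxi\in(\R^2)^n$, choose any $\bg_i\in\cG$ with
$\bg_i\cdot\xi_i=\|\xi_i\|_*$. We call
$\bW:=(\|\xi_1\|_*\bg_1,\dots,\|\xi_n\|_*\bg_n)$ a \emph{glide velocity} for
$\bxi$. By construction, for all $\bX$ and all $\tau>0$,
\begin{equation}\label{eq:W}
  \bxi\cdot\bW=\|\bxi\|_*^2,\qquad
  \|\bW\|\le\|\bxi\|_*,\qquad
  D(\bX,\bX+\tau\bW)=\tau\|\bxi\|_*.
\end{equation}
In particular, \eqref{eq:basic} and \eqref{eq:W} show that
$\|\bxi\|_*=\max_{\|\bV\|=1}\bxi\cdot\bV$ on $(\R^2)^n$ as well.

\subsection{MMS and EDI}

Let $E\in C^1((\R^2)^n)$ be bounded from below, and fix $T>0$ and
$\bZ^0\in(\R^2)^n$.

\smallskip\noindent
\textbf{MMS}: Given $\tau>0$, put $K:=\lceil T/\tau\rceil$. A solution of the
$D$-MMS is a sequence with $\bZ_\tau^0=\bZ^0$ and
\begin{equation}\label{eq:MMS}
  \bZ_\tau^{k+1}\in\argmin_{\bY\in(\R^2)^n}
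  \bigg\{\frac{D^2(\bZ_\tau^k,\bY)}{2\tau}+E(\bY)\bigg\},
  \qquad k=0,\dots,K-1.
\end{equation}
Solutions exist because $D$ is lower semicontinuous and $D\ge\hat D$; they need
not be unique. On $[0,K\tau]$ we define the step functions
\[
  \overline\bZ_\tau(t):=\bZ_\tau^{\lceil t/\tau\rceil},\qquad
  \underline\bZ_\tau(t):=\bZ_\tau^{\lfloor t/\tau\rfloor},
\]
and we denote by $\bZ_\tau$ the piecewise affine curve with
$\bZ_\tau(k\tau)=\bZ_\tau^k$.

\smallskip\noindent
\textbf{EDI}: A curve $\bZ\in H^1(0,T;(\R^2)^n)$, that is, an absolutely
continuous curve with square-integrable velocity, satisfies the EDI if
\begin{equation}\label{eq:EDI}
  E(\bZ(T))+\frac12\int_0^T
  \Big(\|\dot\bZ\|^2+\|\nabla E(\bZ)\|_*^2\Big)\,dt\le E(\bZ(0)).
\end{equation}
In \cite[Theorem~3.1]{BvMM17} the integrand is written as
$|\bZ'|_{\hat D}^2+|\partial E|_{\hat D}^2(\bZ)$, in terms of the metric
derivative and the metric slope. The two forms agree, because
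\[
  |\bZ'|_{\hat D}(t):=\lim_{s\downarrow t}\frac{\|\bZ(s)-\bZ(t)\|}{s-t}
  =\|\dot\bZ(t)\|
\]
wherever $\bZ$ is differentiable, and because the differentiability of $E$ gives
\[
  |\partial E|_{\hat D}(\bX):=\limsup_{\bY\to\bX}\frac{E(\bX)-E(\bY)}{\|\bX-\bY\|}
  =\max_{\|\bV\|=1}\nabla E(\bX)\cdot\bV=\|\nabla E(\bX)\|_*.
\]

\subsection{The basic estimate}

When $\nabla E$ is bounded and uniformly continuous, we set
\[
  L:=\sup_{\bX}\|\nabla E(\bX)\|_*,\qquad
  \omega(r):=\sup_{\|\bX-\bY\|\le r}\|\nabla E(\bX)-\nabla E(\bY)\|_*.
\]
Thus $\omega$ is bounded and non-decreasing, and $\omega(r)\to0$ as $r\to0$.

\begin{lemma}[EDI for one time step]\label{lem:step}
Let $\nabla E$ be bounded and uniformly continuous, and let $\bY$ minimise
$D^2(\bX,\cdot)/(2\tau)+E$. Then
\begin{equation}\label{eq:step}
  E(\bY)+\frac{\|\bY-\bX\|^2}{2\tau}+\frac\tau2\|\nabla E(\bX)\|_*^2
  \le E(\bX)+\tau L\,\omega(L\tau).
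\end{equation}
\end{lemma}

\begin{proof}
Let $\bW$ be a glide velocity for $\bxi:=-\nabla E(\bX)$, so that $\|\bW\|\le L$.
By the mean value theorem, \eqref{eq:basic} and \eqref{eq:W}, there is
$\theta\in(0,1)$ such that
\[
  E(\bX+\tau\bW)-E(\bX)=\tau\,\nabla E(\bX+\theta\tau\bW)\cdot\bW
  \le-\tau\|\bxi\|_*^2+\tau L\,\omega(L\tau).
\]
Now compare the minimiser $\bY$ with $\bX+\tau\bW$. Using \eqref{eq:basic} and
\eqref{eq:W} again,
\begin{align*}
  E(\bY)+\frac{\|\bY-\bX\|^2}{2\tau}
  \le E(\bY)+\frac{D^2(\bX,\bY)}{2\tau}
  &\le E(\bX+\tau\bW)+\frac\tau2\|\bxi\|_*^2\\
  &\le E(\bX)-\frac\tau2\|\bxi\|_*^2+\tau L\,\omega(L\tau).\qedhere
\end{align*}
\end{proof}

\begin{remark}
The metric theory estimates the slope at the \emph{end} of a step, by perturbing
the minimiser; this is where it needs the triangle inequality. In
\eqref{eq:step} the slope is taken at the \emph{start} of the step, from where
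every glide direction is available. The continuity of $\nabla E$ makes the
difference disappear in the limit. For the same reason, the argument does not
replace \cite{AGS08} for non-smooth energies.
\end{remark}

\section{Convergence of the $D$-MMS to the EDI}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $T>0$ and $\bZ^0\in(\R^2)^n$. Let $E\in C^1((\R^2)^n)$, and assume that $E$
and $\nabla E$ are bounded and uniformly continuous. For each $\tau>0$, take any
solution of \eqref{eq:MMS}. Then every sequence $\tau\to0$ has a subsequence
along which $\overline\bZ_\tau$ converges uniformly on $[0,T]$ to a curve
$\bZ\in H^1(0,T;(\R^2)^n)$ that satisfies $\bZ(0)=\bZ^0$ and the EDI
\eqref{eq:EDI}.
\end{theorem}

\begin{proof}
We use two standard facts. A bounded sequence in $H^1(0,T)$ has a subsequence
that converges weakly in $H^1$ and uniformly on $[0,T]$
\cite[Theorems~3.18 and~8.8]{Bre11}. A convex continuous functional on a Banach
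space is weakly lower semicontinuous \cite[Corollary~3.9]{Bre11}.

\smallskip
\emph{Step 1: Summation.}
Let $\tau\le1$, so that $T\le K\tau\le T+1$. Adding up \eqref{eq:step} for
$(\bX,\bY)=(\bZ_\tau^k,\bZ_\tau^{k+1})$ and $k=0,\dots,K-1$, we find
\begin{equation}\label{eq:discEDI}
  E\big(\overline\bZ_\tau(T)\big)+\frac12\int_0^{K\tau}
  \Big(\|\dot\bZ_\tau\|^2+\|\nabla E(\underline\bZ_\tau)\|_*^2\Big)\,dt
  \le E(\bZ^0)+(T+1)L\,\omega(L\tau).
\end{equation}

\smallskip
\emph{Step 2: Compactness.}
Since $E$ is bounded from below, \eqref{eq:discEDI} gives a constant $C$,
independent of $\tau$, such that
\[
  \frac1\tau\sum_{k=0}^{K-1}\|\bZ_\tau^{k+1}-\bZ_\tau^k\|^2
  =\int_0^{K\tau}\|\dot\bZ_\tau\|^2\,dt\le C^2.
\]
As $\bZ_\tau(0)=\bZ^0$, the curves $\bZ_\tau$ are bounded in
$H^1(0,T;(\R^2)^n)$. Along a subsequence they converge, weakly in $H^1$ and
uniformly, to a curve $\bZ$ with $\bZ(0)=\bZ^0$. Each step has length at most
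$C\sqrt\tau$, so $\overline\bZ_\tau$ and $\underline\bZ_\tau$ also converge to
$\bZ$ uniformly on $[0,T]$.

\smallskip
\emph{Step 3: Passage to the limit.}
The integrand in \eqref{eq:discEDI} is non-negative, so we may restrict the
integral to $(0,T)$. Then $E(\overline\bZ_\tau(T))\to E(\bZ(T))$, and
$\nabla E(\underline\bZ_\tau)\to\nabla E(\bZ)$ uniformly. By weak lower
semicontinuity,
$\int_0^T\|\dot\bZ\|^2\,dt\le\liminf\int_0^T\|\dot\bZ_\tau\|^2\,dt$. Since
$\omega(L\tau)\to0$, we obtain \eqref{eq:EDI}.
\end{proof}

For completeness, we include the standard argument that leads from the EDI back
to the model of \cite{CG99}.

\begin{corollary}\label{cor:incl}
The limit $\bZ$ solves \eqref{eq:incl} for a.e.\ $t\in(0,T)$, and
\eqref{eq:EDI} holds with equality.
\end{corollary}

\begin{proof}
Put $\xi_i:=-\nabla_{\bz_i}E(\bZ)$. By the chain rule, \eqref{eq:EDI} can be
rewritten as
\[
  \sum_{i=1}^n\int_0^T\Big[\tfrac12\big(\|\dot\bz_i\|-\|\xi_i\|_*\big)^2
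  +\big(\|\xi_i\|_*\|\dot\bz_i\|-\xi_i\cdot\dot\bz_i\big)\Big]\,dt\le0.
\]
Both terms in the square brackets are non-negative, so both vanish a.e. Hence
equality holds in \eqref{eq:EDI}, and for a.e.\ $t$ we have
$\|\dot\bz_i\|=\|\xi_i\|_*$ and $\xi_i\cdot\dot\bz_i=\|\xi_i\|_*^2$. If
$\xi_i=0$, then $\dot\bz_i=0$, as required. Otherwise $\dot\bz_i/\|\xi_i\|_*$ is
a convex combination $\sum_{\bg\in\cG}\lambda_\bg\bg$ with
$\sum_{\bg\in\cG}\lambda_\bg\,\bg\cdot\xi_i=\|\xi_i\|_*$. Only maximisers of
$\bg\cdot\xi_i$ can then have positive weight, and so
$\dot\bz_i=\sum_{\bg\in\cG}\lambda_\bg(\bg\cdot\xi_i)\bg\in\co P_\cG\xi_i$.
\end{proof}

\section{Generalisations of Theorem~\ref{thm:main}}\label{sec:gen}

\subsection{Extension to $C^1$ energies bounded from below}

Theorem~\ref{thm:main} and Corollary~\ref{cor:incl} hold for every
$E\in C^1((\R^2)^n)$ that is bounded from below. This includes the class
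$C^1\cap W^{1,\infty}$ and the regularised dislocation energies discussed in the
introduction of \cite{BvMM17}.

To see this, let $\tau\le1$ and compare $\bZ_\tau^{k+1}$ with $\bZ_\tau^k$ in
\eqref{eq:MMS}. This gives
$\|\bZ_\tau^{k+1}-\bZ_\tau^k\|^2\le2\tau\big(E(\bZ_\tau^k)-E(\bZ_\tau^{k+1})\big)$.
By the Cauchy--Schwarz inequality, for every $k\le K$,
\[
  \|\bZ_\tau^k-\bZ^0\|^2\le K\sum_{j=0}^{K-1}\|\bZ_\tau^{j+1}-\bZ_\tau^j\|^2
  \le2(T+1)\big(E(\bZ^0)-\inf E\big)=:R^2.
\]
Write $B_r$ for the closed $\|\cdot\|$-ball of radius $r$ about $\bZ^0$.
Redefine $L$ as the maximum of $\|\nabla E\|_*$ on $B_R$, and $\omega$ as the
modulus of continuity of $\nabla E$ on the compact set $B_{R+L}$. For
$\bX\in B_R$, the proof of Lemma~\ref{lem:step} evaluates $\nabla E$ only in
$B_{R+L}$, so \eqref{eq:step} holds at every step of the scheme. All three
interpolants take values in $B_R$, and the proofs in Section~\ref{sec:main}
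apply unchanged.

\subsection{Extension to higher dimensions}

Let $\cG$ be a finite symmetric set of unit vectors spanning $\R^d$, and let
$\|\cdot\|$ be the norm with unit ball $\co\cG$. The proofs above use $\cG$ only
through this definition and through \eqref{eq:basic} and \eqref{eq:W}, which
hold for every $d$. All the results are therefore valid in $(\R^d)^n$, with the
same proofs. This recovers the extension in \cite[Section~4.1]{BvMM17}.

\end{document}
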